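\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ther}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\argmax}{\operatornamewithlimits{argmax}}

\begin{document}

\title{Polar Lattice Quantization from the\\ Binary Digits of a Gaussian Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
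\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Shi and Ling that polar lattices achieve the rate-distortion bound of a memoryless Gaussian source. The proof keeps the exact Gaussian test channel and polarizes the binary digits of its continuous reconstruction, whose fractional part becomes the shift of the lattice. A single monotone family of Bhattacharyya parameters then describes all the frozen sets and shaping sets. The rate follows from the chain rule, and the distortion from one coupling. With $\log N$ levels and complexity $O(N\log^2N)$, the excess distortion is $O(2^{-N^{\beta}})$ for every $\beta<\frac12$, and the excess rate is polynomially small. No coding theorem and no earlier result on lattice Gaussian signaling is assumed, and the polarization estimate is proved as well.
\end{abstract}

\section{Introduction}
A vector quantizer for an i.i.d.\ Gaussian source of variance $\sigma_s^2$ can reach mean squared error $\Delta\le\sigma_s^2$ at any rate above
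\begin{equation}
R(\Delta)=\frac12\log\frac{\sigma_s^2}{\Delta},
\end{equation}
and at no rate below it \cite{CT}. The classical proof uses a random codebook, which is expensive to store and to search. Lattice codebooks are attractive because their structure can remove both costs.

Liu, Shi and Ling \cite[Theorem 4]{LSL} proved that $R(\Delta)$ is achieved by a multilevel polar code of length $N$ with $O(\log N)$ levels. They also state that the code is a shifted polar lattice with discrete Gaussian shaping, that its excess distortion decays sub-exponentially, and that its complexity is $O(N\log^2N)$. Their argument begins by replacing the Gaussian reconstruction with a discrete Gaussian. This changes the source as well, and much of the proof goes into controlling the change.

In this work, the test channel is left as it is. A Gaussian variable already consists of a fractional part and a string of binary digits, and given the fractional part it is exactly a discrete Gaussian. We apply the polar transform to these digits. Since the source, the mutual information and the distortion of the test channel are unchanged, none of them has to be approximated.

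\subsection{Contributions}
We prove the theorem together with the accompanying statements above. The simplification has three parts:
\begin{itemize}
\item Each digit of a Gaussian variable, given the lower digits, is the same binary source up to a scale parameter, and a known translation does not affect it (Lemma~\ref{lem:digits}). This gives the nesting of the component codes without channel symmetrization or an equivalence lemma.
\item The digits are a function of the optimal reconstruction. The chain rule and data processing therefore bound the rate (Proposition~\ref{prop:rate}), with no estimate of the mutual information of a discrete Gaussian or of the loss from truncating the partition chain.
\item The quantizer reproduces the optimal reconstruction exactly, except on one rare event (Theorem~\ref{thm:couple}). This replaces the induction over levels and the splitting of the distortion into regions.
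\end{itemize}
The proof also bounds the gap to $R(\Delta)$ by a negative power of $N$. The Wyner-Ziv, Gelfand-Pinsker and common information results of \cite{LSL} are not treated here.

\subsection{Relation to Prior Works}
The multilevel quantizer below is that of \cite{LSL}, except that its shift has a fractional part. Randomized successive cancellation (SC) encoding is due to Korada and Urbanke \cite{KU}, and the division into frozen, information and shaping bits to Honda and Yamamoto \cite{HY}. Our coupling is a form of their telescoping bound on the variational distance. The nesting of polar codes by Gaussian degradation comes from \cite{LYLW}, which builds on \cite{FTC}.

The proof in \cite{LSL} imports two lattice Gaussian estimates from \cite{LB}, and lemmas on truncation, symmetrization and nesting from \cite{LYLW} and related work. The later treatment \cite{LLLB} omits shaping in order to study the lattice itself, and retains the approximate source. \c{S}ener \emph{et al.} \cite{Sener} study dithered multilevel polar quantizers and suggest that a short achievability proof should be possible.

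Campello, Dadush and Ling \cite{CDL} used the residue of a continuous Gaussian modulo a lattice as a dither for channel coding. Sharing a function of the reconstruction that is nearly independent of the source is the method of \cite{YAG}. Closest to our analysis is the work of Tian \cite{Tian} on the rate-distortion-perception problem. He also compares a lattice encoder with the exact Gaussian test channel, averages over the shift, and treats overflow by the Cauchy-Schwarz inequality. His lattices come from earlier smoothing theorems, his encoder calls a high-dimensional discrete Gaussian sampler, and his rate is attained by an outer entropy code over many blocks. Working with the digits lets us obtain the lattice, the sampler and the fixed-length index from one polarization step.

Lemma~\ref{lem:polar} is known in substance \cite{AT,GX,HAU,MHU}, and its proof follows the two-phase pattern of those papers. We include it because the number of levels grows with $N$, so its constants must not depend on the source. Finite-length scaling is invoked for a similar reason in \cite{LYLLB}.

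\subsection{Outline of the Paper}
Section II collects the facts that we use about lattices and polar codes. Section III constructs the quantizer and ends with the main theorem. Section IV concludes. The longer proofs are in the appendices.

\subsection{Notations}
Capital letters denote random variables (RVs), and lower-case letters their realizations. A bold letter is a row vector $\bX=X^{1:N}=(X^1,\ldots,X^N)$, and subscripts index levels. We write $[N]=\{1,\ldots,N\}$ and take $x\bmod a$ in $[0,a)$. Both $\bmod$ and $\lfloor\cdot\rfloor$ act on each coordinate. The variational distance is half the $L^1$ distance, and $\log$ has base two. For complexity, an arithmetic operation, a random draw and the evaluation of a one-dimensional likelihood each have unit cost. The code is designed offline.

\section{Background}
\subsection{Lattice codes and lattice Gaussian distribution}
Let $\Lambda=\eta\ZZ$ and let $V$ be Gaussian with mean $a$ and variance $\sigma^2$. Given $V\bmod\eta=t$, the RV $V$ has the discrete Gaussian distribution $D_{\Lambda+t,\sigma,a}$, which gives $x\in\Lambda+t$ a mass proportional to $e^{-(x-a)^2/2\sigma^2}$. The density of $V\bmod\eta$ has the Fourier series
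\[
\frac1\eta\Big(1+2\sum_{k\ge1}e^{-2\pi^2k^2\sigma^2/\eta^2}\cos\frac{2\pi k(t-a)}{\eta}\Big).
\]
Hence, for $\eta\le\sigma$, its variational distance from the uniform density on $[0,\eta)$ is at most
\begin{equation}\label{eq:flat}
\sum_{k\ge1}e^{-2\pi^2k^2\sigma^2/\eta^2}\le e^{-\sigma^2/\eta^2}.
\end{equation}

\subsection{Polar codes and polar lattices}
For $N=2^m$, regard $G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes m}$ as an integer matrix. It has determinant one, and $G_N^2\equiv I\pmod 2$. A frozen set $\cF\subseteq[N]$ defines the binary polar code spanned by the rows of $G_N$ outside $\cF$ \cite{Arikan}. For nested frozen sets $\cF_1\supseteq\cdots\supseteq\cF_r$, Construction D \cite{CS} on the partition chain $\Lambda/2\Lambda/\cdots/2^r\Lambda$ gives the polar lattice \cite{LYLW}
\begin{equation}\label{eq:lattice}
L=\Big\{\eta\sum_{\ell=1}^r2^{\ell-1}\mathbf{u}_\ell G_N:\ \mathbf{u}_\ell\in\{0,1\}^N,\ u_\ell^i=0\text{ for }i\in\cF_\ell\Big\}+2^r\eta\ZZ^N .
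\end{equation}
This is a lattice because it consists of the points $\eta\mathbf{v}G_N$ with $v^i\in2^{k_i}\ZZ$, where $k_i$ is the number of sets $\cF_\ell$ containing $i$.

For a bit $B$ with arbitrary side information $S$, put $q=\PP(B=1|S)$. The Bhattacharyya parameter is $Z=Z(B|S)=2E\sqrt{q(1-q)}$. It is unchanged if a function of $S$ is added to $B$ modulo two, or if an RV independent of $(B,S)$ is appended to $S$. By concavity, it cannot decrease when side information is discarded. Moreover,
\begin{equation}\label{eq:Z}
E\min(q,1-q)\le\tfrac12Z,\qquad E\big|q-\tfrac12\big|\le\tfrac12\sqrt{1-Z^2},\qquad Z^2\le H(B|S)\le\log(1+Z)\le2Z.
\end{equation}
For constant $S$, the first two bounds are immediate and the third is \cite[Proposition 2]{ArikanS}. Jensen's inequality extends them to every $S$.

\begin{lem}\label{lem:polar}
For each $0<\beta<\frac12$ there are $C,c>0$, depending only on $\beta$, with the following property. Let $(B^j,S^j)$, $j\in[N]$, be i.i.d.\ copies of any pair $(B,S)$, let $\bU=\bB G_N\bmod2$, and let $\delta=2^{-N^\beta}$. Then at most $CN^{1-c}$ indices $i$ satisfy $\delta<Z(U^i|U^{1:i-1},S^{1:N})<1-\delta$.
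\end{lem}
The proof is in Appendix~\ref{app:polar}.

\section{Polar Lattices for Quantization}
Fix $0<\Delta<\sigma_s^2$ and $0<\beta<\frac12$, and take $N$ so large that $\delta=2^{-N^\beta}<\frac14$. Put
\[
\alpha=1-\Delta/\sigma_s^2,\qquad\sigma_r^2=\alpha\sigma_s^2=\sigma_s^2-\Delta,\qquad\ts^2=\alpha\Delta.
\]
Let $\bY\sim N(0,\sigma_s^2I)$ be the source, and let $\bW\sim N(0,\ts^2I)$ be independent of it. The optimal test channel is $\bX=\alpha\bY+\bW$. It satisfies
\begin{equation}\label{eq:test}
\bX\sim N(0,\sigma_r^2I),\qquad E(Y^j-X^j)^2=\Delta,\qquad I(\bX;\bY)=NR(\Delta).
\end{equation}

For a number of levels $r\ge1$, set $\eta=2^{-r/2}\ts$, $\eta_\ell=2^{\ell-1}\eta$ and $\kappa=2^{r-1}\eta$. Since $G_N$ has determinant one, there is a unique expansion
\begin{equation}\label{eq:expand}
\bX=\bT+\eta\bM G_N,\qquad\bT\in[0,\eta)^N,\quad\bM\in\ZZ^N.
\end{equation}
The bits at level $\ell\in[r]$ are the binary digits $\bU_\ell=\lfloor\bM/2^{\ell-1}\rfloor\bmod2$. We reveal $\bT$ first and then the bits, one level after another. Thus the \emph{past} of $U_\ell^i$ is
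\[
\Pi_\ell^i=\big(\bT,\bU_1,\ldots,\bU_{\ell-1},U_\ell^{1:i-1}\big).
\]

All levels are described by one family of parameters. For random vectors $\bV,\bA$ in $\RR^N$, write
\[
\zeta_i(\bV|\bA)=Z\big(B^i\,\big|\,B^{1:i-1},\bV\bmod1,\bA\big),\qquad\text{where }\bB=\lfloor\bV\rfloor G_N\bmod2.
\]
Let $z_i(s)=\zeta_i(\bV|\mathbf0)$ for $\bV\sim N(0,s^2I)$. Lemma~\ref{lem:polar} applies to $z_i(s)$ for every $s>0$, because the pairs $(\lfloor V^j\rfloor\bmod2,\,V^j\bmod1)$ are i.i.d.

\begin{lem}\label{lem:digits}
Each $z_i(s)$ is nondecreasing in $s$, and
\[
Z(U_\ell^i|\Pi_\ell^i)=z_i(\sigma_r/\eta_\ell),\qquad Z(U_\ell^i|\Pi_\ell^i,\bY)=z_i(\ts/\eta_\ell).
\]
\end{lem}
\begin{IEEEproof}
Let $\bV\sim N(0,s^2I)$ be independent of $\bA$. Given $\bA$, the vectors $\bV\bmod1$ and $(\bV+\bA)\bmod1$ determine each other, and $\lfloor\bV+\bA\rfloor=\lfloor\bV\rfloor+\lfloor(\bV\bmod1)+\bA\rfloor$. Translating by $\bA$ therefore changes $\bB$ only by a function of the side information, so
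\begin{equation}\label{eq:shift}
\zeta_i(\bV+\bA|\bA)=\zeta_i(\bV|\bA)=z_i(s).
\end{equation}
For $s'>s$, take $\bA\sim N(0,(s'^2-s^2)I)$. Discarding $\bA$ on the left of \eqref{eq:shift} gives $z_i(s')\ge z_i(s)$.

Next, $G_N$ is invertible modulo $2^{\ell-1}$, so $(\bT,\bU_1,\ldots,\bU_{\ell-1})$ and $\bX\bmod\eta_\ell$ determine each other. Write $\bM=\bM'+2^{\ell-1}\lfloor\bM/2^{\ell-1}\rfloor$, where $\bM'=\sum_{k<\ell}2^{k-1}\bU_k$. Divide \eqref{eq:expand} by $\eta_\ell$, take integer parts, and multiply by $G_N$ modulo two. This gives
\begin{equation}\label{eq:carry}
\bU_\ell\equiv\lfloor\bX/\eta_\ell\rfloor G_N+\bC_\ell\pmod2,\qquad\bC_\ell=\big\lfloor(\bT+\eta\bM'G_N)/\eta_\ell\big\rfloor G_N.
\end{equation}
The carry $\bC_\ell$ is known from the lower levels. Hence the two parameters in the lemma equal $\zeta_i(\bX/\eta_\ell|\mathbf0)$ and $\zeta_i(\bX/\eta_\ell|\bY)$. The first is $z_i(\sigma_r/\eta_\ell)$ by definition. The second is $z_i(\ts/\eta_\ell)$ by \eqref{eq:shift} with $\bV=\bW/\eta_\ell$ and $\bA=\alpha\bY/\eta_\ell$.
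\end{IEEEproof}

The frozen, shaping and information sets at level $\ell$ are
\begin{equation}\label{eq:sets}
\cF_\ell=\{i:z_i(\ts/\eta_\ell)\ge1-\delta\},\qquad\cS_\ell=\{i:z_i(\sigma_r/\eta_\ell)\le\delta\},\qquad\cI_\ell=[N]\setminus(\cF_\ell\cup\cS_\ell).
\end{equation}
By monotonicity, $\cF_\ell$ and $\cS_\ell$ are disjoint and $\cF_1\supseteq\cdots\supseteq\cF_r$. The frozen sets thus define a polar lattice $L$ through \eqref{eq:lattice}.

A code is specified by a shift $\mathbf{t}\in[0,\eta)^N$ and by frozen bits $\bar u_\ell^i$, $i\in\cF_\ell$. Given $\mathbf{y}$, the encoder takes $\mathbf{t}$ as the value of $\bT$ and chooses the bits in order. With $\pi_\ell^i$ denoting the past chosen so far, it sets
\begin{equation}\label{eq:enc}
u_\ell^i=\begin{cases}
\bar u_\ell^i,&i\in\cF_\ell,\\
\argmax_uP_{U_\ell^i|\Pi_\ell^i}(u|\pi_\ell^i),&i\in\cS_\ell,\\
\text{a sample from }P_{U_\ell^i|\Pi_\ell^i,\bY}(\cdot|\pi_\ell^i,\mathbf{y}),&i\in\cI_\ell,
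\end{cases}
\end{equation}
with ties resolved in favor of $0$. It sends the bits in the sets $\cI_\ell$. The first two rules do not involve $\mathbf{y}$, so the decoder recovers all the bits. It outputs the point $\hat{\mathbf{x}}\in[-\kappa,\kappa)^N$ with
\begin{equation}\label{eq:dec}
\hat{\mathbf{x}}\equiv\mathbf{t}+\eta\sum_{\ell=1}^r2^{\ell-1}\mathbf{u}_\ell G_N\pmod{2\kappa}.
\end{equation}
Given $\bT=\mathbf{t}$, the coordinates of $\bX$ are independent with laws $D_{\Lambda+t^j,\sigma_r,0}$. The second rule in \eqref{eq:enc} is therefore discrete Gaussian shaping with parameter $\sigma_r=\sqrt{\sigma_s^2-\Delta}$.

\begin{prop}\label{prop:rate}
The sum rate $R_N=\frac1N\sum_{\ell}|\cI_\ell|$ satisfies
\[
R_N\le\frac{R(\Delta)}{1-4\delta}+2CrN^{-c}.
\]
\end{prop}
\begin{IEEEproof}
By Lemma~\ref{lem:polar}, all but at most $2CrN^{1-c}$ of the pairs $(\ell,i)$ with $i\in\cI_\ell$ have $z_i(\sigma_r/\eta_\ell)\ge1-\delta$ and $z_i(\ts/\eta_\ell)\le\delta$. For each such pair, Lemma~\ref{lem:digits} and \eqref{eq:Z} give $I(U_\ell^i;\bY|\Pi_\ell^i)\ge(1-\delta)^2-2\delta\ge1-4\delta$. On the other hand, $\bT$ and the bits are functions of $\bX$, so
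\[
\sum_{\ell,i}I(U_\ell^i;\bY|\Pi_\ell^i)=I(\bU_1,\ldots,\bU_r;\bY|\bT)\le I(\bX;\bY)=NR(\Delta).
\]
There are thus at most $NR(\Delta)/(1-4\delta)$ such pairs.
\end{IEEEproof}

The next theorem compares the quantizer with the test channel. Its proof is in Appendix~\ref{app:couple}.

\begin{ther}\label{thm:couple}
Let the shift and the frozen bits be uniformly random, independently of each other and of $\bY$. The output $\hat{\bX}$ of the quantizer on input $\bY$ can be coupled with the pair $(\bX,\bY)$ of \eqref{eq:test} so that
\[
\PP(\hat{\bX}\ne\bX)\le\varepsilon\triangleq N\Big(r\sqrt\delta+3\exp\big(-2^{r-3}\Delta/\sigma_s^2\big)\Big).
\]
\end{ther}

We can now state the main theorem, which is proved in Appendix~\ref{app:main}.

\begin{ther}\label{thm:main}
Let $0<\Delta\le\sigma_s^2$ and $0<\beta'<\frac12$. There is $c'>0$ such that, for all large $N=2^m$, there is a multilevel polar code with $r=\log N$ levels and a fixed codebook whose sum rate $R_N$ and expected distortion $\Delta_N=\frac1NE\|\bY-\hat{\bX}\|^2$ satisfy
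\[
R_N\le\frac12\log\frac{\sigma_s^2}{\Delta}+O(N^{-c'}),\qquad\Delta_N\le\Delta+O\big(2^{-N^{\beta'}}\big).
\]
Its codewords lie in one translate of a polar lattice, and encoding and decoding take $O(N\log^2N)$ operations. In particular, any fixed rate $R>R(\Delta)$ suffices for large $N$, and $\Delta_N\to\Delta$.
\end{ther}

\begin{rem}
Fewer levels suffice. Let $r$ be the least integer with $2^r\ge32(\sigma_s^2/\Delta)\ln N$, so that $r=\log\log N+O(1)$. Then $\varepsilon=O(N^{-3})$ and $\kappa^2=O(\log N)$, and \eqref{eq:dist} below bounds the excess distortion by $O(N^{-3/2}\log N)$. These estimates are uniform for targets near $\Delta$. Designing for the target $\Delta-1/N$ therefore gives $\Delta_N\le\Delta$ for large $N$, at an extra rate of $O(1/N)$ and with complexity $O(N\log N\log\log N)$.
\end{rem}

\begin{rem}
The carries in \eqref{eq:carry} serve only to place the codewords in a translate of $L$. One may instead define $\bU_\ell=\lfloor\bX/\eta_\ell\rfloor G_N\bmod2$ and reduce each $\mathbf{u}_\ell G_N$ modulo two in \eqref{eq:dec}. The same proof, with $\bC_\ell=\mathbf0$, gives the same rate, distortion and complexity.
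\end{rem}

\section{Concluding Remarks}
A polar lattice quantizer can be read as a procedure for sampling the optimal Gaussian test channel one digit at a time. Digits that are almost uniform given the source are fixed in advance, digits that are almost determined by their past are recomputed by the decoder, and the rest are sent. As in \cite{LSL}, the translate of the lattice is selected by averaging. We have not exhibited a particular good translate, nor tried to optimize the exponent $c'$.

\appendices

\section{Proof of Lemma \ref{lem:polar}}\label{app:polar}
\begin{IEEEproof}
For two independent copies of a pair with parameter $Z$, let $Z^-=Z(B^1\oplus B^2|S^1,S^2)$ and $Z^+=Z(B^2|S^1,S^2,B^1\oplus B^2)$. We use the standard relations \cite{Arikan,KU}
\begin{equation}\label{eq:step}
Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2.
\end{equation}
To check them for arbitrary side information, condition on $(S^1,S^2)$ and let $x,y$ be the resulting parameters of $B^1,B^2$. The conditional values of $Z^+$ and $Z^-$ are $xy$ and $\sqrt{x^2+y^2-x^2y^2}$. The latter is convex in each variable and at most $x+y-xy$, so averaging gives \eqref{eq:step}.

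By the recursive structure of $G_N$ \cite{Arikan,ArikanS}, the parameter of a uniformly random index is distributed as $Z_m$, where $Z_0=Z(B|S)$ and a fair coin decides whether $Z_{k+1}$ is $Z_k^+$ or $Z_k^-$. Put $p_k=Z_k(1-Z_k^2)$. By \eqref{eq:step}, the two branches multiply $p_k$ by at most $a(Z_k)$ and $b(Z_k)$, respectively, where
\[
a(z)=z(1+z^2),\qquad b(z)=(2-z)(1-z^2),\qquad a(z)+b(z)=2-2z^2(1-z).
\]
The function $\frac12(\sqrt a+\sqrt b)$ is less than one on $(0,1)$ by concavity, and equals $1/\sqrt2$ at both endpoints. Its maximum $\rho$ is therefore less than one, and $E\sqrt{p_k}\le\rho^k$.

Choose $\gamma>0$ with $\frac12-\gamma+\log(1-\gamma)\ge\beta$, and let $k_0=\lceil\gamma m\rceil$. By Markov's inequality and the union bound, outside an event of probability $O(\rho^{\gamma m})$,
\begin{equation}\label{eq:small}
p_k\le4^{-1/\gamma},\quad\text{that is,}\quad4\le p_k^{-\gamma},\qquad\text{for all }k_0\le k\le m.
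\end{equation}
Now $a(z)\le2z$ and $b(z)\le2(1-z^2)$. The larger of $Z_k$ and $1-Z_k^2$ is at least $\frac12$, so the smaller is at most $2p_k$. Hence one branch, determined by $Z_k$, gives $p_{k+1}\le4p_k^2$, and the other gives $p_{k+1}\le2p_k$. Under \eqref{eq:small}, these bounds are at most $p_k^{2(1-\gamma)}$ and $p_k^{1-\gamma}$.

The number $J$ of steps of the first kind with $k_0\le k<m$ is binomial with parameters $m-k_0$ and $\frac12$. By Hoeffding's inequality, $J\ge(\frac12-\gamma)m$ outside an event of probability $e^{-\Omega(m)}$. Outside both events,
\[
\log\frac1{p_m}\ge2^J(1-\gamma)^m\log\frac1{p_{k_0}}\ge2N^{\frac12-\gamma+\log(1-\gamma)}\ge2N^\beta,
\]
so $p_m\le\delta^2$. But $\delta<Z_m<1-\delta$ implies $p_m\ge Z_m(1-Z_m)>\delta^2$. The two events have total probability $O(N^{-c})$, with constants depending only on $\beta$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:couple}}\label{app:couple}
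\begin{IEEEproof}
Given $\bY$, an ideal encoder samples $\bT$, then each bit $U_\ell^i$, and finally $\bX$, each from its conditional law given $\bY$ and everything sampled before. It thus produces the test channel \eqref{eq:test}. The actual encoder may equally draw its shift and its frozen bits at the moment they are needed.

Run both encoders on the same $\bY$, and couple each step maximally as long as they agree. The probability that they first disagree at a given step is at most the variational distance between their rules at that step, averaged over $\bY$ and the ideal past. By \eqref{eq:flat}, \eqref{eq:Z} and Lemma~\ref{lem:digits}, this average is
\begin{itemize}
\item at most $Ne^{-\ts^2/\eta^2}=Ne^{-2^r}$ for the shift, since $\bT=(\alpha\bY+\bW)\bmod\eta$;
\item at most $\frac12\sqrt{1-(1-\delta)^2}\le\sqrt\delta$ for a frozen bit;
\item at most $\delta/2$ for a shaping bit, since it equals the error probability of the best guess of $U_\ell^i$ from $\Pi_\ell^i$;
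\item zero for an information bit.
\end{itemize}
If the encoders agree throughout, then $\hat{\bX}\equiv\bX\pmod{2\kappa}$ by \eqref{eq:expand} and \eqref{eq:dec}. In that case $\hat{\bX}=\bX$ unless some $|X^j|\ge\kappa$, and the latter event has probability at most
\[
2Ne^{-\kappa^2/2\sigma_r^2}=2N\exp\big(-2^{r-3}\Delta/\sigma_s^2\big).
\]
These probabilities add up to at most $\varepsilon$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
\begin{IEEEproof}
If $\Delta=\sigma_s^2$, freeze every bit to zero and output $\mathbf0$. Otherwise, use the code of Section III with $\beta'<\beta<\frac12$ and $r=\log N$. Proposition~\ref{prop:rate} gives the rate bound with $c'=c/2$.

For the distortion, use the coupling of Theorem~\ref{thm:couple}. We have $|\hat X^j|\le\kappa$ and $E(Y^j)^4\le(2\sigma_s)^4$. The Cauchy-Schwarz and Minkowski inequalities give, for every $j$,
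\begin{equation}\label{eq:dist}
E(Y^j-\hat X^j)^2\le E(Y^j-X^j)^2+E\Big[(|Y^j|+\kappa)^2\,\mathbf{1}\{\hat{\bX}\ne\bX\}\Big]\le\Delta+(2\sigma_s+\kappa)^2\sqrt\varepsilon.
\end{equation}
Since $\kappa^2=N\ts^2/4$, the last term is $O(N^22^{-N^\beta/4})=O(2^{-N^{\beta'}})$. The resulting bound on $\Delta_N$ holds on average over the shift and the frozen bits, which are independent of $\bY$. It therefore holds for some fixed choice of them. Fixing the encoder's random numbers in the same way even makes the encoder deterministic. The converse to the rate-distortion theorem \cite{CT} gives $\Delta_N\ge\sigma_s^22^{-2R_N}$, so $\Delta_N\to\Delta$.

For the lattice structure, extend the frozen bits by zeros to vectors $\bar{\mathbf{u}}_\ell$. Comparing \eqref{eq:dec} with \eqref{eq:lattice}, and using $2\kappa=2^r\eta$, we see that every codeword lies in $L+\mathbf{t}+\eta\sum_\ell2^{\ell-1}\bar{\mathbf{u}}_\ell G_N$.

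Finally, given $\bX\bmod\eta_\ell$, with or without $\bY$, the bits $\lfloor X^j/\eta_\ell\rfloor\bmod2$ are independent. Their probabilities are those of the two cosets of $2\eta_\ell\ZZ$ under a one-dimensional discrete Gaussian. By \eqref{eq:carry}, the SC recursion \cite{Arikan,ArikanS} then computes all the probabilities needed at level $\ell$ in $O(N\log N)$ operations. The carry and the residue $\bX\bmod\eta_\ell$ require a constant number of multiplications by $G_N$, each of the same cost. The total is $O(rN\log N)=O(N\log^2N)$.
\end{IEEEproof}

\end{document}
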